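# Contractible open 3-manifolds in compact locally 1-connected spaces embed in the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a contractible open 3-manifold is an open subset of a compact, locally connected, locally 1-connected metric space if and only if it embeds in $S^3$. Sternfeld, Gu, and Gu–Wang–Zou proved nonembeddability in such spaces for particular genus-one manifolds built by Whitehead doubling. Our theorem has no restriction on the genus or on the construction.

## 1. Introduction

### Previous results

Kister and McMillan [KM] showed that a contractible open 3-manifold proposed by Bing does not embed in $S^3$, and Haken [Ha] showed that it embeds in no compact 3-manifold. Messer and Wright [MW] gave criteria for an open 3-manifold exhausted by submanifolds with torus boundary to embed in a compact 3-manifold.

Much less is known when the ambient space is only a compact, locally connected, locally 1-connected metric space, such as a compact ANR. Sternfeld [St] constructed a contractible open 3-manifold that is not an open subset of any such space. Gu [Gu] proved the same for Bing's manifold. The strongest result I know is that of Gu, Wang and Zou [GWZ, Theorem 1.1]. It covers the manifolds $W(K,m)$ obtained by iterating a Whitehead pattern with $m$ half-twists and a nontrivial local knot $K$. They also treat variants with ordinary Whitehead layers inserted. All these examples are unions of solid tori, and the proofs estimate ranks of satellite knot groups.

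In the positive direction, Thickstun's resolution theorem [T2] and the Poincaré conjecture give an embedding in $S^3$ when the one-point compactification is a generalized 3-manifold.

### New results

**Theorem A.** *For a contractible open 3-manifold $W$, the following are equivalent.*

- (a) *$W$ embeds in $S^3$.*
- (b) *$W$ embeds in a compact 3-manifold.*
- (c) *$W$ embeds as an open subset of a compact, locally connected, locally 1-connected metric space.*
- (d) *$W$ embeds as an open subset of a Hausdorff space $X$ such that, for every PL solid torus $T\subset W$, the group $\pi_1(X\setminus\operatorname{int}T)$, based on $\partial T$, is finitely generated.*

The equivalence of (a) and (b) is a known consequence of geometrization. What is new is that (c), and even (d), implies (a).

For unions of solid tori this gives an explicit test. Suppose $W=\bigcup_{i\ge0}T_i$, where each solid torus $T_{i-1}\subset\operatorname{int}T_i$ is null-homotopic in $T_i$ but lies in no ball in $T_i$. Let $\lambda_i\subset\partial T_i$ be the longitude that is null-homologous in $W\setminus\operatorname{int}T_i$. Embed $T_i$ in $S^3$ so that $\lambda_i$ bounds a disc outside it. Let $\kappa_i$ be the resulting knot type of the core of $T_{i-1}$.

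**Corollary B.** *Such a manifold satisfies (c) if and only if $\kappa_i$ is trivial for all but finitely many $i$.*

For $W(K,m)$, every $\kappa_i$ has $K$ as a connected summand. Thus [GWZ, Theorem 1.1] is a special case of one direction of Corollary B. We do not address the classification or higher-dimensional results of [GWZ].

The main tool is the following theorem. Write $W^+=W\cup\{\infty\}$ for the one-point compactification.

**Theorem C.** *Let $K$ be a compact connected 3-submanifold of a contractible open 3-manifold $W$. For $s=1,\dots,r$, let $C_s\subset K$ be compact, and let $\gamma_s$ be a loop in $K\setminus C_s$ that is null-homotopic in $W^+\setminus C_s$. Then there is an embedding $e:K\to S^3$ such that each $e\gamma_s$ is null-homotopic in $S^3\setminus e(C_s)$.*

### Method

Section 2 uses (d) to attach to each knot $k\subset W$ a finitely presented group with $b_1\le1$ whose relations hold in $W^+\setminus k$. Theorem C, proved in Sections 3 and 4, realizes these relations under embeddings of larger and larger compact parts of $W$ in $S^3$. A theorem of Agol and Liu then leaves only finitely many knot types for the images of $k$. Section 5 turns this into finiteness of the embeddings themselves, and a diagonal argument embeds $W$.

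Several ideas are borrowed. Tracks and minimal cuts come from Dunwoody [Du, DD]. The idea of a loop theorem for discs through infinity, under an acyclicity hypothesis, is Thickstun's [T1, T2]. We prove the version we need by a variant of the towers of Papakyriakopoulos and Howie [Ho]. The compressions in Section 4 are modelled on the end reductions of Brin and Thickstun [BT].

**Conventions.** Throughout, $W$ is an oriented contractible open 3-manifold. Submanifolds and embeddings of compact manifolds are PL. Homology and cohomology have rational coefficients.

We use two consequences of the Poincaré conjecture, proved by Perelman. Every compact submanifold of a simply connected 3-manifold embeds in $S^3$ [FHLM, §3]. Also, $W$ is an increasing union of handlebodies [McM].

## 2. From the ambient space to a group with $b_1\le 1$

**Proposition 2.1.** *Assume (d). Let $T\subset W$ be a solid torus and put $N=W\setminus\operatorname{int}T$. There are a finite wedge $\Omega=\partial T\vee S^1\vee\dots\vee S^1$, a map $\Omega\to N$ extending the inclusion of $\partial T$, and finitely many loops $\rho_s$ in $\Omega$ such that:*

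1. *the image of each $\rho_s$ is null-homotopic in $W^+\setminus\operatorname{int}T$;*
2. *the group $B=\pi_1\Omega/\langle\langle\rho_s\rangle\rangle$ has $b_1(B)\le1$.*

The difficulty is that generators of $\pi_1(X\setminus\operatorname{int}T)$ may leave $W$ infinitely often. We handle this with tracks.

Let $V$ be a finite simplicial complex of dimension at most 2. A *wall* is a compact bicollared subpolyhedron that misses the vertices. A *pattern* is a wall that meets each edge in finitely many points and each triangle in disjoint segments joining distinct edges. Its components are *tracks*.

Two patterns are *equivalent* if they meet each edge in the same number of points. They then differ by an isotopy that preserves every simplex and fixes the simplices they miss. The number of disjoint, pairwise inequivalent tracks in $V$ is bounded in terms of $V$ [Du, §2].

**Lemma 2.2.** *To each wall $\sigma$ one can assign a pattern $\nu(\sigma)$ with the following properties.*

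1. *For each track $t$ of $\nu(\sigma)$ there is a component $t'$ of $\sigma$ such that every loop in $t$ is freely homotopic in $V$ to a loop in $t'$.*
2. *A path between vertices that misses $\nu(\sigma)$ is homotopic rel endpoints to a path that misses $\sigma$.*
3. *$\nu(\sigma)$ misses every subcomplex that $\sigma$ misses.*
4. *The equivalence class of $\nu(\sigma)$ is unchanged when $\sigma$ is moved by an isotopy of $V$ fixing the vertices. If $\sigma=\bigsqcup\sigma_i$, then $\nu(\sigma)$ is a disjoint union of patterns equivalent to the $\nu(\sigma_i)$.*

*Proof.* We may assume $V$ is connected. The preimage of $\sigma$ in the universal cover $\tilde V$ has a dual tree. Each vertex $x$ of $\tilde V$ determines a vertex $[x]$ of this tree.

On each edge $xy$ of $\tilde V$, mark one point for each edge of the geodesic from $[x]$ to $[y]$, in order and equivariantly. In each triangle, join points with the same label. These segments are disjoint because the three geodesics form a tripod. They project to a pattern $\nu(\sigma)$, which is two-sided because $\sigma$ is.

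Each lifted track is labelled by an edge of the tree, and its stabilizer fixes that edge. This gives (1). Each complementary region is labelled by a vertex of the tree, which gives (2). The number of points on $xy$ is the number of lifted components of $\sigma$ separating $x$ from $y$. This gives (3) and (4). ∎

*Proof of Proposition 2.1.* Wedge finitely many circles onto $\partial T$ and map them to generators of $\pi_1(X\setminus\operatorname{int}T)$. Then attach finitely many 2-cells to kill the kernel on $H_1$. We obtain a finite connected 2-complex $P\supset\partial T$ and a map
$$f:P\to X\setminus\operatorname{int}T$$
that is the identity on $\partial T$ and is injective on $H_1$.

Put $U=f^{-1}(N)$, an open subset of $P$. Since $H_1(N)\cong\mathbb Q$,
$$\operatorname{rank}\bigl(H_1(U)\to H_1(P)\bigr)\le1.\tag{2.1}$$
Collapsing $X\setminus W$ to $\infty$ is continuous because $W$ is open and $X$ is Hausdorff. Let $f^+:P\to W^+\setminus\operatorname{int}T$ be the composite of $f$ with this collapse.

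**Normalizing at every scale.** Triangulate $P$ with $\partial T$ as a subcomplex. Using generic level sets of a proper PL function on $U$, choose compact polyhedra
$$P=V_0\supset V_1\supset\cdots,\qquad \bigcap_j V_j=P\setminus U,\qquad V_1\cap\partial T=\emptyset,$$
each a neighbourhood of the next. Choose and triangulate them inductively so that:

- the frontier $\tau_{j+1}$ of $V_{j+1}$ is a wall in $V_j$ and a subcomplex of $V_{j+1}$;
- every vertex of $V_j$ lying in $V_{j+1}$ is a vertex of $V_{j+1}$.

Write $\nu_j$ for the operation of Lemma 2.2 in $V_j$, and define
$$\tau_n^n=\tau_n,\qquad \tau_n^j=\nu_j(\tau_n^{j+1})\quad(0\le j<n).$$
By (3), $\tau_n^j$ misses $\tau_j$ for $0<j<n$. It is therefore a wall in $V_{j-1}$, so the definition makes sense. Also, $\tau_n^0$ misses $\partial T$.

For $m>j$, the patterns $\tau_{j+1}^j,\dots,\tau_m^j$ have pairwise disjoint representatives. This follows by downward induction on $j$: apply (4) to the union of $\tau_{j+1}$ with disjoint representatives of $\tau_{j+2}^{j+1},\dots,\tau_m^{j+1}$. Consequently, for fixed $j$, the tracks of all the $\tau_n^j$ with $n>j$ lie in a *finite* set $\mathcal S_j$ of equivalence classes.

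Call a sequence $t_0,t_1,\dots$ with $t_j\in\mathcal S_j$ a *chain* if every loop in $t_j$ is freely homotopic in $V_j$ to a loop in $t_{j+1}$. By (1), each track of $\tau_n^0$ begins a chain with $n$ terms. By König's lemma and the finiteness of $\mathcal S_0$, we can fix $n$ so large that every track of $\tau_n^0$ begins an infinite chain.

Given a loop in such a track, concatenate the successive homotopies and apply $f^+$. The sets $f^+(V_j)$ shrink to $\infty$, so the result extends to a disc. Thus
$$f^+\text{ takes every loop in }\tau_n^0\text{ to a null-homotopic loop.}\tag{2.2}$$

**The group.** Let $P_0$ be the component of $P\setminus\tau_n^0$ containing $\partial T$. Base all loops at a vertex of $\partial T$.

A based loop missing $\tau_n^j$ is homotopic in $P$ to one missing $\tau_n^{j+1}$. For $j=0$ this is (2). For $j>0$, apply (2) to its subpaths in $V_j$, after sliding their endpoints along $\tau_j$ to vertices. A based loop missing $\tau_n$ lies in $U$. Hence
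$$\text{every based loop in }P_0\text{ is homotopic in }P\text{ to a loop in }U.\tag{2.3}$$

Let $\bar G$ be the quotient of $\pi_1P_0$ by the loops parallel to the adjacent tracks. Collapsing each track of $\tau_n^0$ to a point gives a space whose fundamental group has $\bar G$ as a free factor. So the surjection $\pi_1P_0\to\bar G$ factors through $\pi_1P$. It follows that $\bar G$ is finitely generated, and (2.1) and (2.3) give $b_1(\bar G)\le1$.

By (2.2), the group $G=f^+_*(\pi_1P_0)$ is a quotient of $\bar G$. It contains the image of $\pi_1\partial T$, and by (2.3) its elements are represented by loops in $N$. Choose $\Omega\to N$ so that $\pi_1\Omega$ maps onto $G$. Finally, choose finitely many elements $\rho_s$ of the kernel whose classes span the kernel of $H_1(\Omega)\to H_1(G)$. ∎

## 3. A loop theorem at infinity

In this section $Q\subset W$ is a nonempty compact 3-submanifold and $N$ is a component of $W\setminus\operatorname{int}Q$.

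For compact polyhedra $C\subset W$, duality gives a natural isomorphism $H_1(W\setminus C)\cong H^1(C)$. Every compact set is null-homotopic in a larger one. Therefore every compact $C\subset N$ lies in a compact $C'\subset N$ such that
$$H_1(N\setminus C')\to H_1(N\setminus C)\quad\text{is zero.}\tag{3.1}$$

Call a connected, locally finite simplicial complex $Y$ *thin* if every finitely supported rational 1-cocycle on $Y$ vanishes on all 1-cycles. Call a loop in $N$ *negligible* if it is freely homotopic to the image of a loop under a proper map from a thin complex to $N$.

We repeatedly use the following immediate observation. A connected, locally finite complex is thin if its first homology is spanned by cycles lying in thin subcomplexes.

**Lemma 3.1.** *The negligible loops form a normal subgroup of $\pi_1N$. The quotient $\Lambda$ is left-orderable, and in particular torsion-free. A loop in $\operatorname{int}N$ that is null-homotopic in $W^+\setminus Q$ is negligible.*

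*Proof.* Two thin complexes joined by an arc form a thin complex. This proves the first assertion.

Let $H\le\Lambda$ be finitely generated with $H_1(H)=0$. Map a finite wedge of circles to $N$, representing generators of $H$. Its first homology is spanned by finitely many loops that are trivial in $H$, hence negligible. Attach a thin complex to each of these loops by an annulus. The result is thin, so $H=1$. Thus every nontrivial finitely generated subgroup of $\Lambda$ maps onto $\mathbb Z$. Such groups are left-orderable [BH].

Finally, let $f:D^2\to W^+\setminus Q$ have its boundary in $N$. Let $Y$ be the component of $f^{-1}(W)$ containing $\partial D^2$. Then $f|Y$ is a proper map to $N$. The map $H^1_c(Y)\to H^1(Y)$ factors through $H^1(D^2)=0$, so $Y$ is thin. ∎

Let $\tilde N\to N$ be the regular cover with group $\Lambda$. Every proper map from a thin complex to $N$ lifts to $\tilde N$.

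Given a triangulation of $N$, a *model* is a finite-to-one, locally injective simplicial map $p:Z\to N$ with the following property. For some subcomplex $N_\infty$ containing all but finitely many simplices of $N$, the preimage $p^{-1}(N_\infty)$ is a finite disjoint union of copies of $N_\infty$.

By (3.1), every class in $H^1(Z)$ vanishes outside a compact set. Hence
$$\text{every class in }H^1(Z)\text{ has a finitely supported representative.}\tag{3.2}$$

**Lemma 3.2.** *Let $Y$ be thin, let $g:Y\to N$ be proper and simplicial, and let $\tilde g:Y\to\tilde N$ be a lift. Given a finite set $F\subset Y$, there is a simplicial factorization $g=ph$ through a model such that, for $y,y'\in F$,*
$$h(y)=h(y')\ \Longrightarrow\ \tilde g(y)=\tilde g(y').$$

*Proof.* Consider all simplicial factorizations $Y\xrightarrow{h}Z\to N$ of $g$ through models. One example is $Z=N$. Let $Y'$ be the quotient of $Y$ that identifies two points when every such $h$ identifies them.

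The fibre product over $N$ of two factorizations is again a factorization, and only finitely many simplices of $Y$ lie over each simplex of $N$. Therefore, over any given finite subcomplex of $N$, some factorization induces an injective map $Y'\to Z$. In particular, $Y'$ is a connected, locally finite simplicial complex, and $Y'\to N$ is proper.

It suffices to prove that $Y'$ is thin. Then $\tilde g$ factors through $Y'$, and we take a factorization for which $Y'\to Z$ is injective over $g(F)$.

Suppose that a finitely supported cocycle $\omega$ on $Y'$ is nonzero on a loop $\ell$. We may assume $\omega$ is integral. Let $\mathcal C$ be the finite set of simplices of $N$ that contain the image of an edge in the support of $\omega$. Choose a factorization with $Y'\to Z$ injective over these simplices.

Delete from $Z$ the open simplices that lie over members of $\mathcal C$ and are not in the image of $Y'$. Any simplex containing a deleted simplex is also deleted. What remains is therefore a subcomplex $Z_1$, and it is a model containing $h(Y)$. Every triangle of $Z_1$ containing an edge of the support of $\omega$ comes from $Y'$. So $\omega$, extended by zero, is a cocycle on $Z_1$.

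Take an integer $q>|\omega(\ell)|$, and let $Z_2\to Z_1$ be the $q$-fold cover defined by $\omega$ modulo $q$. It is a model because $\omega$ has finite support. Since $Y$ is thin, $h^*\omega$ vanishes on loops, so $h$ lifts to $Z_2$. By the definition of $Y'$, this lift factors through $Y'$. Thus $\ell$ lifts to a closed loop in $Z_2$, and $q$ divides $\omega(\ell)$. This is a contradiction. ∎

**Lemma 3.3.** *Every PL loop $c$ in $\partial\tilde N$ is the boundary of a possibly infinite rational 2-chain $\Delta$ in $\tilde N$ such that:*

1. *$\Delta$ is simplicial for the lift of a triangulation of $N$, and has finitely many triangles over each triangle of $N$;*
2. *$\alpha\cdot\Delta=0$ for every loop $\alpha$ in $\operatorname{int}\tilde N$.*

*In particular, any two loops in $\partial\tilde N$ have algebraic intersection number zero.*

*Proof.* The projection of $c$ is negligible. Add an annulus for the free homotopy, pass to the 2-skeleton, and approximate by a PL map. This gives a thin 2-complex $Y_0$, a loop $c_0$ in it, and a map $\tilde g:Y_0\to\tilde N$ with $\tilde gc_0=c$. After subdivision, the projection $g:Y_0\to N$ is proper and simplicial.

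Evaluation on $c_0$ vanishes on the kernel of the coboundary $C^1_c(Y_0)\to C^2_c(Y_0)$. It therefore factors through a linear functional on $C^2_c(Y_0)$. Such a functional is a possibly infinite chain $\Delta_0$ with $\partial\Delta_0=c_0$. Put $\Delta=\tilde g\Delta_0$. Properness gives (1).

For (2), take $\alpha$ transverse to the 2-skeleton. Its projection is negligible. So, as above, $\alpha$ is the image of an embedded circle $\alpha_0$ in a thin complex $Y_1$ that maps properly to $N$. We use the same letters $g,\tilde g$ for the maps on $Y_1$.

A *crossing* is a pair $(a,d)\in\alpha_0\times Y_0$ with $g(a)=g(d)$. There are finitely many crossings. The *weight* of a crossing is its intersection sign times the coefficient in $\Delta_0$ of the triangle containing $d$. Call the crossing *real* if $\tilde g(a)=\tilde g(d)$. Then $\alpha\cdot\Delta$ is the total weight of the real crossings. We may assume there is at least one.

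For each real crossing, join $a$ to $d$ by an edge on which $\tilde g$ is constant. The resulting connected complex maps to $\tilde N$, so all its loops are negligible. Its first homology is spanned by $H_1(Y_0)$, $H_1(Y_1)$, and finitely many further loops. Attach thin complexes to those loops by annuli. This gives a thin complex $Y$ with a proper map $g:Y\to N$.

Subdivide and apply Lemma 3.2 to the points occurring in crossings. We obtain $h:Y\to Z$ such that a crossing satisfies $h(a)=h(d)$ if and only if it is real.

Since $p:Z\to N$ is locally injective, it extends to a local homeomorphism $\mathcal Z\to N$ from an oriented 3-manifold containing $Z$ as a closed subset. To construct $\mathcal Z$, take for each simplex $s$ of $Z$ a copy of the open star of the barycentre of $p(s)$ in the barycentric subdivision. Glue the copies for $s$ and its faces along their overlaps.

The chain $h\Delta_0$ is locally finite, and its boundary lies in $\partial\mathcal Z$. Intersection with it defines a class in $H^1(\mathcal Z)$. The value of this class on $h\alpha_0$ is the total weight of the real crossings. By (3.2), its restriction to $Z$ has a finitely supported representative. So does its pullback to $Y$, because $h$ is proper. Since $Y$ is thin, the value is zero. This proves (2).

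For the last assertion, push one of the two loops into the interior and apply (2). ∎

Now let $c_1,\dots,c_m$ be disjoint negligible simple closed curves in $\partial N$, where $m\geq0$. Attach a copy of $D^2\times I$ to the surface $\partial N$ along an annular neighbourhood of each $c_i$, and call the result $J$. It contains the closed surface $S$ obtained from $\partial N$ by surgery on the $c_i$.

**Proposition 3.4.** *There is a map $\beta$ from $S$ to a CW complex such that the union $\mathcal K_N=J\cup_S\operatorname{Cyl}(\beta)$ of $J$ with the mapping cylinder has the following properties.*

1. *$\pi_1\mathcal K_N=\Lambda$, and the inclusion of $\partial N$ extends to a map $N\to\mathcal K_N$ inducing the quotient $\pi_1N\to\Lambda$.*
2. *If a component $S_0$ of $S$ is not $\pi_1$-injective in $\mathcal K_N$, then the interior of $S_0\cap\partial N$ contains a negligible simple closed curve that is essential in $S_0$.*

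*Proof.* **Step 1: cuts.** Each $c_i$ lifts homeomorphically to $\tilde N$, and $\Lambda$ permutes the lifted curves freely. Call the components of their complement in $\partial\tilde N$ *regions*. Apply Lemma 3.3 to one lift of each $c_i$, and translate the resulting chains by $\Lambda$. Triangulate $N$ so that all these chains are simplicial.

Form a connected graph $\mathcal G$ whose vertices are the tetrahedra of $\tilde N$ and the regions. Its edges are the triangles of $\tilde N$. An interior triangle joins its two tetrahedra, and a boundary triangle joins its tetrahedron to its region. For a set $A$ of vertices, let $\delta A$ be the indicator function of the edges with exactly one end in $A$. It determines $A$ up to complementation.

For a lifted curve $c$, call $A$ a *$c$-cut* if it contains exactly one of the regions on the two sides of $c$, and contains both or neither of the regions on the two sides of every other lifted curve.

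Such cuts exist. Add an external collar to $\tilde N$, and extend the chain $\Delta$ bounded by $c$ by the vertical annulus over $c$. Represent each region by a point of the collar above it, and each tetrahedron by its barycentre. By Lemma 3.3(2), intersection with paths from a base point defines a function $u$ on the vertices of $\mathcal G$. It jumps by $\pm1$ across $c$ and does not jump across other lifted curves. For a suitable $t$, the set $\{u>t\}$ is a $c$-cut, and its coboundary is supported in the support of $\Delta$.

Enumerate the triangles of $N$ as $\sigma_1,\sigma_2,\dots$. Give them positive weights and lift these to a weight function $w$ on the edges of $\mathcal G$. By Lemma 3.3(1), we can choose the weights so that the cuts just constructed have finite total weight $\sum w\,\delta A$.

**Step 2: a canonical cut.** Order the edges of $\mathcal G$ first by the index of their projection, and then within each fibre by a left order on $\Lambda$. This order is $\Lambda$-invariant.

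Consider the group of integer-valued functions $\varphi$ on the edges with $\sum w|\varphi|<\infty$. Such a function has finite support in each fibre, so it has a first nonzero value unless it vanishes. Declare $\varphi\succ0$ if $\sum w\varphi>0$, or if this sum is zero and the first nonzero value is positive. This is a $\Lambda$-invariant total order compatible with addition. Pointwise nonnegative functions are $\succeq0$.

We claim that $\delta A$ attains a least value among $c$-cuts of finite weight. The $c$-cuts form a compact set in the product topology, and total weight is lower semicontinuous. So the cuts of least total weight form a nonempty compact set $\mathcal M$.

If $A_k\to A$ in $\mathcal M$, then $\delta A_k\to\delta A$ pointwise with equal total weights, and hence in $\ell^1(w)$. The restriction of $\delta A$ to the fibre over $\sigma_j$ is therefore locally constant on $\mathcal M$, and takes finitely many values. Minimize these restrictions lexicographically for $j=1,2,\dots$ in turn. The resulting nested compact sets have a common element, which proves the claim.

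We have thus assigned to each lifted curve $c$, equivariantly, a partition of the vertices of $\mathcal G$ into two minimal $c$-cuts.

**Step 3: a tree.** Let $c\ne c'$. Choose the minimal $c$-cut $A$ that omits the regions beside $c'$, and the minimal $c'$-cut $A'$ that omits the regions beside $c$. Then $A\setminus A'$ is a $c$-cut, $A'\setminus A$ is a $c'$-cut, and pointwise
$$\delta(A\setminus A')+\delta(A'\setminus A)\le\delta A+\delta A'.$$
Minimality forces $\delta(A\setminus A')=\delta A$, so $A\cap A'=\emptyset$. Hence the partitions are nested.

Each edge of $\mathcal G$ crosses only finitely many of the partitions. Indeed, there are finitely many orbits of partitions, each has finitely many edges in each fibre, and $\Lambda$ acts freely on edges. Thus any two vertices are separated by finitely many partitions.

A nested family with this finiteness property has a dual tree $\mathcal T$ [DD, §II.1]. The group $\Lambda$ acts on $\mathcal T$, and the edges of $\mathcal T$ are the lifted curves. Each region determines a vertex of $\mathcal T$. The two regions beside $c$ are separated only by the partition for $c$, so they determine the two endpoints of the edge $c$.

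**Step 4: the space.** Attach copies of $D^2\times I$ equivariantly to $\partial\tilde N$ along the lifted curves. This gives $\Lambda$-covers $\tilde J\supset\tilde S$ of $J\supset S$. The components of $\tilde S$ are the regions, capped off by discs.

Let $E$ be a contractible free $\Lambda$-complex, and choose an equivariant map $\tilde S\to E$. Together with the assignment of vertices to regions, it defines
$$\tilde\beta:\tilde S\to E\times\mathcal T^{(0)}.$$
The mapping cylinder of $\tilde\beta$ has one contractible component for each vertex of $\mathcal T$. The copies of $D^2\times I$ join these components according to the edges of $\mathcal T$. Hence $\tilde J\cup\operatorname{Cyl}(\tilde\beta)$ is contractible.

The action of $\Lambda$ on this space is free. Define $\beta$ and $\mathcal K_N$ by taking quotients. By contractibility, the inclusion of $\partial\tilde N$ extends equivariantly over $\tilde N$. This proves (1).

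**Step 5: simple curves.** The cover of $S_0$ corresponding to the kernel of $\pi_1S_0\to\Lambda$ is a component of $\tilde S$. Its intersection form vanishes by Lemma 3.3, so it is planar.

Maskit's planarity theorem [Ma] says that the subgroup defining a regular planar cover of a closed orientable surface is normally generated by powers of simple loops. If the kernel is nontrivial, it therefore contains a nonzero power of an essential simple loop. Since $\Lambda$ is torsion-free, it contains the loop itself. Isotope this loop off the capping discs to obtain (2). ∎

## 4. Proof of Theorem C

We need one fact about compact manifolds.

**Lemma 4.1.** *Let $R_-\subset\operatorname{int}R$ be compact orientable 3-manifolds with $H_1(R_-)\to H_1(R)$ zero. Suppose every boundary component of $L=R\setminus\operatorname{int}R_-$ is $\pi_1$-injective in $L$. Then one can attach 2-handles to $R$ along disjoint curves so that every loop on $\partial R$ that is freely homotopic in $L$ into $\partial R_-$ becomes null-homotopic in the union of $\partial R$ and the handles.*

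*Proof.* Call these loops *through-loops*. They are null-homologous in $R$, so any two have intersection number zero on $\partial R$. We need only consider through-loops that are nontrivial on $\partial R$.

Cap the spherical boundary components of $L$ and take prime decompositions. Nontrivial elements of free factors that are conjugate in a free product lie in the same factor and are conjugate there. Conversely, a homotopy in a prime summand can be pushed off the added balls. So we may work in the prime summands with nonempty boundary. These are irreducible and have incompressible boundary.

By the characteristic submanifold theorem [JS, Jo], each such summand contains a compact submanifold $\Sigma$ into which every essential singular annulus can be homotoped as a map of pairs. Each component of $\Sigma$ is either an $I$-bundle meeting the boundary in its $\partial I$-bundle, or a Seifert fibred space meeting the boundary in annuli and tori.

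An annulus joining a nontrivial loop on $\partial R$ to $\partial R_-$ is essential. So every nontrivial through-loop is homotopic on $\partial R$ into a component $\Phi$ of $\Sigma_0\cap\partial R$, where $\Sigma_0$ is a component of $\Sigma$ meeting both $\partial R$ and $\partial R_-$. There are finitely many such surfaces $\Phi$, and they are disjoint.

If $\Sigma_0$ is an $I$-bundle, it is a product. Every loop in $\Phi$ is then a through-loop, so $\Phi$ is planar. In this case, and whenever $\Phi$ is an annulus, attach handles along $\partial\Phi$. If $\Phi$ is a torus, its through-loops are multiples of a single slope. Attach a handle along that slope. ∎

*Proof of Theorem C.* Choose a compact connected 3-submanifold $K'$ with $K\subset\operatorname{int}K'$ and $\pi_1K\to\pi_1K'$ trivial. Let $D=\bigsqcup D_s$ be a union of discs, and let $f:D\to W^+$ consist of the given null-homotopies.

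On each $D_s$, redefine $f$ to be $\infty$ outside the component of $f^{-1}(W)$ containing $\partial D_s$. The map remains continuous, and $f^{-1}(W)\cap D_s$ is now connected. Make $f$ transverse to $\partial K'$ by a small perturbation. Then
$$F=f^{-1}(W^+\setminus\operatorname{int}K')$$
is a compact planar surface. Fix an integer $n$ greater than the number of components of $\partial F$.

**Step 1: a minimal configuration.** A *configuration* consists of:

- a compact 3-submanifold $Q\subset W$ with $K'\subset\operatorname{int}Q$;
- a manifold $M$ obtained by attaching abstract 2-handles to $Q$ along disjoint curves, each negligible in its component of $W\setminus\operatorname{int}Q$;
- compact 3-submanifolds $R_0,\dots,R_n=M$ with $K'\subset\operatorname{int}R_0$ and $R_{j-1}\subset\operatorname{int}R_j$, such that every map $H_1(R_{j-1})\to H_1(R_j)$ is zero.

These manifolds need not be connected. Since $W$ is contractible, there are configurations with no handles. Choose a configuration minimizing the sum of the squares of the genera of all components of all the $\partial R_j$. Surgery on an essential simple closed curve lowers this sum. Put
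$$L_0=R_0\setminus\operatorname{int}K',\qquad L_j=R_j\setminus\operatorname{int}R_{j-1}\quad(1\le j\le n).$$

We claim that each component of each $\partial R_j$ is $\pi_1$-injective in the adjacent layers $L_i$. Otherwise the loop theorem gives a compressing disc $d$ in one of them.

If $d$ lies outside $R_j$, add a neighbourhood of $d$ to $R_j$. The old first homology surjects onto the new one. If $d$ lies inside $R_j$, remove a neighbourhood of $d$. The new first homology injects into the old one. In both cases the homological conditions persist. This contradicts minimality when $j<n$.

When $j=n$, we must also check that $M$ cut along $d$ has the required handle description. Make $d$ transverse to the cocore arcs of the 2-handles, so that it meets thin tubes about these arcs in meridian discs. Identify $M$ minus the tubes with $Q$, by a homeomorphism that fixes $K'$ and takes meridians of the tubes to parallels of the attaching curves.

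Cutting along $d$ leaves a submanifold $Q'\subset Q$, with the remaining segments of the tubes attached as 2-handles. Their attaching curves are negligible in $W\setminus\operatorname{int}Q$. They are therefore negligible in $W\setminus\operatorname{int}Q'$, which contains it as a closed subset. So we again obtain a smaller configuration. The claim follows.

**Step 2: replacing the outside.** Apply Proposition 3.4 to every component $N$ of $W\setminus\operatorname{int}Q$, using the attaching curves of the handles. Put
$$\mathcal Y=Q\cup\bigcup_N\mathcal K_N.$$
This is $M$ with a mapping cylinder attached along $\partial M$. There is a map $\phi:W\to\mathcal Y$ that is the identity on $Q$ and takes each $N$ into $\mathcal K_N$, killing its negligible loops.

Each component of $\partial M$ is $\pi_1$-injective in its $\mathcal K_N$, and hence in the mapping cylinder. Otherwise Proposition 3.4(2) would let us attach another handle and obtain a smaller configuration. Together with Step 1 and van Kampen's theorem, this shows that every component of every $\partial R_j$ is $\pi_1$-injective in $\mathcal Y\setminus\operatorname{int}K'$.

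In the connected set $f^{-1}(W)\cap D_s$, choose a compact connected subsurface that is a neighbourhood of $f^{-1}(Q)\cap D_s$. Its complement in $D_s$ consists of discs mapped into $W^+\setminus Q$. Their boundaries are negligible by Lemma 3.1. So $\phi f$ extends from the subsurface over each of these discs, within the appropriate $\mathcal K_N$. We obtain a map
$$g:D\to\mathcal Y,\qquad g=f\text{ on }D\setminus\operatorname{int}F,\qquad g(F)\subset\mathcal Y\setminus\operatorname{int}K'.$$

**Step 3: a layer met only in annuli.** Among maps with these properties that are transverse to the $\partial R_j$, choose $g$ with the fewest circles in $g^{-1}(\bigcup\partial R_j)$. No circle bounds a disc in $F$. If one did, $\pi_1$-injectivity would let us map that disc into $\partial R_j$ and then push it off, removing the circle.

Cut $F$ along the circles. No piece is a disc, apart from disc components of $F$ itself. By additivity of Euler characteristic, fewer than $n$ pieces have negative Euler characteristic. Hence, for some $i\in\{1,\dots,n\}$, every piece mapped into $L_i$ is an annulus.

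Let $D_s'$ be the component of $g^{-1}(R_i)$ containing $\partial D_s$. Each other boundary circle of $D_s'$ maps to $\partial R_i$ and is one end of an annulus mapped into $L_i$. The other end maps to $\partial R_{i-1}$, since otherwise this annulus would be all of $D_s'$.

Apply Lemma 4.1 to $R_{i-1}\subset R_i$, and call the resulting manifold $R'$. The inner boundary circles of $D_s'$ become null-homotopic in $R'\setminus K'$. Also, $g(D_s')$ misses $C_s$. Thus $\gamma_s$ is null-homotopic in $\operatorname{int}R'\setminus C_s$.

**Step 4: passing to $S^3$.** Since $\pi_1K\to\pi_1K'$ is trivial, $K$ lifts homeomorphically to the universal cover of its component of $\operatorname{int}R'$. The null-homotopy of $\gamma_s$ lifts too, and misses the lifted copy of $C_s$. A compact submanifold containing the lifts of $K$ and of all the null-homotopies embeds in $S^3$. This gives $e$. ∎

## 5. Two lemmas on knots

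**Lemma 5.1.** *Let $E$ be the exterior of a knot in $S^3$. If a finitely generated subgroup $G\le\pi_1E$ contains the peripheral subgroup and has $b_1(G)\le1$, then $G=\pi_1E$.*

*Proof.* The torus $\partial E$ lifts homeomorphically to a boundary component $S$ of the cover $\hat E$ corresponding to $G$. By the relative core theorem [McC], there is a compact connected submanifold $C\subset\hat E$ with $C\cap\partial\hat E=S$ whose inclusion is an isomorphism on $\pi_1$.

The total genus of $\partial C$ is at most $b_1(C)\le1$, so its other components are spheres. They are null-homologous because $\hat E$ is aspherical. Hence $[S]=0$ in $H_2(\hat E)$. An arc from $S$ to another boundary component would have intersection number $\pm1$ with a parallel copy of $S$. Therefore $\partial\hat E=S$, and the cover has degree one. ∎

**Lemma 5.2.** *Every oriented handlebody $H$ of genus $g\ge3$ contains a knot $k$ in its interior with the following property. Let $\mathcal E$ be a set of orientation-preserving embeddings $H\to S^3$ such that:*

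1. *the knots $e(k)$, for $e\in\mathcal E$, have finitely many types;*
2. *for disjoint oriented closed curves $x,y\subset H$, the number $\operatorname{lk}(ex,ey)$ is independent of $e\in\mathcal E$.*

*Then $\mathcal E$ lies in finitely many ambient isotopy classes.*

*Proof.* **The knot.** Let $\Theta$ be an oriented cycle of length $2g-2$ with an additional edge joining each pair of opposite vertices. It is a simple, trivalent, 3-connected graph with $b_1=g$. Realize it as a spine of $H$.

Thicken the three half-edges at each vertex to a triangular disc whose corners are the midpoints of the three edges. Let $\Gamma$ be the union of the boundaries of these discs. This is the line graph of $\Theta$, so it is simple, 4-valent and 3-connected.

From each triangle, delete the side opposite the midpoint of the outgoing edge of the oriented cycle. The remaining subgraph $\Theta'\subset\Gamma$ is homeomorphic to $\Theta$. It is a spine of $H$, because the union of the triangular discs collapses to it.

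The quotient of the figure-eight knot exterior by a strong inversion is a ball containing a two-string tangle. With cone angle $\pi$ along the strings, it is a hyperbolic orbifold with incompressible boundary. In a small ball $B_v$ about each vertex $v$ of $\Gamma$, replace $\Gamma\cap B_v$ by this tangle. Insert the tangles so that they pair their endpoints according to an Euler circuit of $\Gamma$. The result is a knot $k$.

**Recovering the graph.** Fix an embedding of $H$ in $S^3$. Let $\mathcal O$ be the orbifold $S^3$ with cone angle $\pi$ along $k$, and let $\mathcal O_0$ be the part outside the interiors of the $B_v$.

The orbifold $\mathcal O_0$ is irreducible. A sphere in it that meets $k$ at most three times meets $k$ zero or two times. It cannot separate the vertices of $\Gamma$. So it bounds a ball that meets $\Gamma$ in at most a subarc of one edge. That arc is unknotted in the ball, since the edge lies on the boundary of an embedded triangular disc.

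Each $\partial B_v$ is incompressible in $\mathcal O_0$. The boundary of a compressing disc would split the four cone points into two pairs. The disc meets $k$ at most once, so by parity it misses $k$. Coning its boundary to $v$ would then show that $v$ is a cut vertex of $\Gamma$.

It follows that $\mathcal O$ is irreducible and the spheres $\partial B_v$ are incompressible in it. No two are parallel, because $\Gamma$ is simple.

By Bonahon and Siebenmann [BS, Splitting Theorem 1], $\mathcal O$ has a minimal finite family of disjoint incompressible Euclidean 2-suborbifolds cutting it into Seifert fibred and atoroidal pieces, and this family is unique up to isotopy. The $B_v$ are hyperbolic and have incompressible Euclidean boundary. They cannot lie in a Seifert piece, and they fill any atoroidal piece containing them up to a collar. So, up to isotopy, they are among the pieces.

The knot type of $e(k)$ therefore leaves finitely many possibilities for the knot together with the indexed family of balls $e(B_v)$. Replacing each tangle by the cone on its endpoints recovers the labelled spatial graph $e(\Gamma)$. By (1), the restrictions $e|\Gamma$, and hence the restrictions $e|\Theta'$, lie in finitely many ambient isotopy classes.

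**Recovering the handlebody.** Suppose $e,e'\in\mathcal E$ agree on $\Theta'$ after an isotopy. By uniqueness of regular neighbourhoods, $e'$ is isotopic to $e\psi$, where $\psi$ preserves each 0-handle and 1-handle of $H$ determined by $\Theta'$. The vertices are trivalent, and the pure mapping class group of a pair of pants is generated by boundary twists. So $\psi$ is isotopic to a product of twists about the meridian discs of the edges. Let $n_a$ be the exponent of the twist for the edge $a$.

By Menger's theorem, there are two circuits of $\Theta'$ whose only common edge is $a$. Push them apart to curves $x,y$. Then
$$\operatorname{lk}(e'x,e'y)-\operatorname{lk}(ex,ey)=\pm n_a.$$
By (2), every $n_a$ is zero. Hence $e$ and $e'$ are ambient isotopic. ∎

## 6. Proofs of Theorem A and Corollary B

We use the following theorem [AL, Theorem 1.1].

**Theorem (Agol–Liu).** *A finitely generated group with $b_1=1$ maps onto the fundamental groups of only finitely many distinct knot complements in $S^3$.*

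Knots are determined up to mirror image by their complements [GL]. Such a group therefore maps onto the groups of only finitely many knot types.

*Proof of Theorem A.* The implication (a)⇒(b) is trivial, and (b)⇒(c) follows from invariance of domain.

Suppose $X$ is as in (c). Then $X\setminus\operatorname{int}T$ is again compact, metric, locally connected and locally 1-connected. Each component of such a space has finitely generated fundamental group [St, Lemma 1.1]; see also [Gu, §2]. This proves (c)⇒(d).

Now assume (d). Exhaust $W$ by handlebodies $H_j\subset\operatorname{int}H_{j+1}$. Adding trivial handles and passing to a subsequence, we may assume that each $H_j$ has genus at least 3 and is null-homotopic in $H_{j+1}$.

Let $k_j\subset H_j$ be the knot of Lemma 5.2. Apply Proposition 2.1 to a tubular neighbourhood of $k_j$ in $H_j$. We obtain a map $\Omega_j\to W\setminus k_j$ and a finitely presented quotient $B_j$ of $\pi_1\Omega_j$ with $b_1(B_j)\le1$. Its finitely many defining loops are null-homotopic in $W^+\setminus k_j$.

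For each $n$, choose a compact connected 3-submanifold containing $H_n$ and the images of $\Omega_1,\dots,\Omega_n$. Apply Theorem C to the defining loops of $B_1,\dots,B_n$, taking $C_s=k_j$ for the loops of $B_j$. Let $e_n$ be the resulting embedding. Composing with a reflection if necessary, we may assume it preserves orientation.

For $j\le n$, the embedding $e_n$ induces a homomorphism
$$B_j\longrightarrow\pi_1\bigl(S^3\setminus e_n(k_j)\bigr)$$
whose image contains the peripheral subgroup. It is surjective by Lemma 5.1, and in particular $b_1(B_j)=1$. The group $B_j$ does not depend on $n$. By the Agol–Liu theorem, for fixed $j$ the knots $e_n(k_j)$ have finitely many types.

For $n>j$, linking numbers of curves in $e_n(H_j)$ can be computed with 2-chains in $H_{j+1}$, so they do not depend on $n$. Lemma 5.2 now shows that the embeddings $e_n|H_j$, for $n>j$, lie in finitely many ambient isotopy classes.

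Pass to a diagonal subsequence along which, for every $j$, the class of $e_n|H_j$ is eventually constant. Let $\epsilon_j:H_j\to S^3$ represent this class. Then $\epsilon_{j+1}|H_j$ is ambient isotopic to $\epsilon_j$. Composing successively with homeomorphisms of $S^3$, we arrange that $\epsilon_{j+1}|H_j=\epsilon_j$ for all $j$.

The union of the $\epsilon_j$ is an injective PL map $W\to S^3$. By invariance of domain it is an open embedding. This proves (a). ∎

*Proof of Corollary B.* By Theorem A, it remains to decide when $W$ embeds in $S^3$. The argument for this is classical; compare [KM, Ha, MW].

Call an embedding of $T_i$ in $S^3$ *standard* if $\lambda_i$ bounds a disc outside it. Standard embeddings are unique up to a homeomorphism of $S^3$.

Suppose $W\subset S^3$ is a PL embedding. Each layer $T_i\setminus\operatorname{int}T_{i-1}$ has incompressible boundary, because $T_{i-1}$ lies in no ball in $T_i$. No union of consecutive layers is a product, because the inclusions are null-homotopic.

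If $T_n$ is knotted in $S^3$, then $\partial T_1,\dots,\partial T_n$ are therefore disjoint, pairwise nonparallel, incompressible tori in $S^3\setminus\operatorname{int}T_0$. Haken's finiteness theorem [Ha] bounds the size of such a family. So $T_i$ is unknotted for all large $i$, and its inclusion is then standard. Hence $\kappa_i$ is trivial for all large $i$.

Conversely, suppose $\kappa_i$ is trivial for all large $i$. Since $\lambda_{i-1}$ is null-homologous in $T_i\setminus\operatorname{int}T_{i-1}$, a standard embedding of $T_i$ then restricts to a standard embedding of $T_{i-1}$. By uniqueness, these embeddings can be chosen to extend one another. Their union embeds $W$ in $S^3$. ∎
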